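\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,theorem,times}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
{\theorembodyfont{\normalfont}\newtheorem{remark}[theorem]{Remark}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\hA}{\mathbf A}
\newcommand{\hJ}{\mathbf J}
\newcommand{\hL}{\mathbf L}
\newcommand{\hP}{\mathbf P}
\newcommand{\hR}{\mathbf R}
\newcommand{\hS}{\mathbf S}
\newcommand{\hT}{\mathbf T}
\newcommand{\id}{\mathbf 1}
\newcommand{\eh}{\tfrac12}
\newcommand{\vep}{\varepsilon}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\mat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

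\begin{document}
\title{An Elementary Proof of Knauf's Theorem\\ on the Adelic Markov Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Knauf showed that the spectrum of a Markov operator on the integer adelic plane
consists of a circle and a real part with a gap. We give a short,
self-contained proof. The circle is obtained by sorting lattice points according
to the signs of their coordinates, and the gap by counting matrix products
modulo $n$. No theorem on expanders or automorphic forms is used.
\end{abstract}
\tableofcontents

\section{Introduction and Setup}

The matrices $L=\mat{1&1\\0&1}$ and $R=\mat{1&0\\1&1}$ generate
$\Gamma:={\rm SL}(2,\bZ)$. Every unitary representation of $\Gamma$ yields a
contraction
\[\hT:=\eh(\hL+\hR).\]
Knauf \cite{Kn1,Kn2} used such operators to study divisibility in the
number-theoretical spin chain. The main theorem of \cite{Kn2} concerns the
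action on pairs of integer adeles. On even functions, the non-zero points of
$\bZ^2$ contribute the circle of radius $1/\sqrt2$ and the points $\pm\eh$ to the
spectrum, and the whole operator has a spectral gap.

We prove all assertions of that theorem. It is restated below as
Theorem~\ref{thm:main}.

\subsubsection*{Earlier Work}

In \cite{Kn2} the circle is found in several stages. One starts from the spectral
theory of a pair of projections, constructs the resolvent on the three-regular
tree, and carries it over to the primitive lattice points by means of Iwasawa
coordinates. The gap is deduced from the expansion theorem of Bourgain and
Varj\'u \cite{BV}. One may instead invoke Selberg's $3/16$ theorem \cite{Sel} and
transfer it from hyperbolic surfaces to graphs, see Chapter 4 of
Lubotzky \cite{Lu}. This is how prime moduli were treated in \cite{Kn1}.

Our gap argument follows the strategy of Sarnak and Xue \cite{SX}, who play
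large multiplicities against an elementary count of matrices in congruence
classes. Davidoff, Sarnak and Valette \cite{DSV} apply it to quaternionic Cayley
graphs. The closest works known to us are those of Gamburd \cite{Ga} and of
Calder\'on and Magee \cite{CM}. They treat hyperbolic surfaces with large limit
sets, using the trace formula and dynamical zeta functions, respectively.

\subsubsection*{The Two Simplifications}

\begin{itemize}
\item
If the points $(x,y)$ are sorted by the sign of $xy$, then $\hT$ becomes
triangular, with three diagonal blocks of norm at most $1/\sqrt2$. This replaces
the analysis on the tree, and the finite places play no role in the estimate.
\item
The Sarnak--Xue strategy can be run directly on a power $\hT^k$, with no surface
in between. The reason is that the $2^k$ products of $k$ factors $L,R$ have
average size $2\,(3/2)^k$, which is small enough for the count to succeed.
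\end{itemize}

Three of our ingredients are known, and we include their proofs.
Lemma~\ref{lem:ihara} is a version of the Ihara--Bass formula \cite{Ih,Ba,AFH}.
The factorization behind it and the resulting symmetry of the spectrum appear in
Section 2.1 of \cite{Kn2}. Lemma~\ref{lem:dim} extends the dimension bound of
Frobenius in a standard way, compare \cite{BG,CM}. The growth rate $3^k$ in
Lemma~\ref{lem:count} goes back to Stern \cite{St}.

\subsubsection*{Notation}

\begin{itemize}
\item
{\bf Matrices:} We set $J:=\mat{0&1\\-1&0}$ and $S:=JL=\mat{0&1\\-1&-1}$. Then
\begin{equation}\label{eq:rel}
LJL=-R,\qquad S^2=-JR,\qquad S^3=\id,\qquad O^\top JO=J\quad(O\in\Gamma).
\end{equation}
Vectors are columns, but are written as rows in the text. Bold letters denote the
operators that represent the matrices.
\item
{\bf Words:} $W_k$ is the set of products of $k$ factors from $\{L,R\}$. The
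matrices $L$ and $R$ map $\bN^2$ injectively into its subsets $\{x>y\}$ and
$\{x<y\}$. Hence the letters of a product $w$ can be read off from the vector
$w(1,1)$, starting from the left. So different words give different matrices,
and $\#W_k=2^k$.
\item
{\bf Finite groups:} $G_n:={\rm SL}(2,\bZ/n\bZ)$ is a quotient of $\Gamma$ of order
at most $n^3$. It is the direct product of the $G_q$, where $q$ runs through the
prime powers in the factorization of $n$. We use that the irreducible
representations of a direct product are tensor products of irreducible ones, and
Plancherel's formula
\begin{equation}\label{eq:planch}
\sum_{\pi\ {\rm irreducible}}\dim(\pi)\,\Big\|\sum_{g\in G_n}\mu(g)\pi(g)\Big\|_{\rm HS}^2
=\#G_n\sum_{g\in G_n}|\mu(g)|^2
\end{equation}
for $\mu:G_n\to\bC$, see Sections 3.2 and 6.2 of \cite{Ser}.
\item
{\bf Divisors:} The number of divisors of $m$ obeys $\sigma_0(m)\le m^{o(1)}$ as
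$m\to\infty$ (\cite{HW}, Theorem 315).
\end{itemize}

\subsubsection*{The Spectral Problem}

If $\Gamma$ acts on a space $X$ and preserves a measure, it is represented on
$L^2(X)$ by ${\bf O}f:=f\circ O^{-1}$, and we write $\hT_X$ for the operator $\hT$.
On products the action is diagonal. The relevant spaces are $\bZ^2$,
\[\Lambda:=\{(x,y)\in\bZ^2\mid\gcd(x,y)=1\},\]
\[\Lambda(n):=\{(x,y)\in(\bZ/n\bZ)^2\mid\gcd(x,y,n)=1\},\]
and $\widehat\bZ^2$, with $\widehat\bZ=\varprojlim\bZ/n\bZ$. The first two carry
counting measure, the last two the uniform probability measure. As in \cite{Kn2},
\[\hT_\bP:=\hT_{\widehat\bZ^2}\qquad\text{and}\qquad
\hT_{\bP_\infty}:=\hT_{\bZ^2\times\widehat\bZ^2}.\]
Each representation space splits as $\cH=\cH^+\oplus\cH^-$, with the central element
$-\id\in\Gamma$ acting as $\pm1$ on $\cH^\pm$. The restrictions of $\hT$ are called
$\hT^\pm$. Their spectra will be described in terms of
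\[C:=\big\{t\in\bC\mid |t|=1/\sqrt2\big\}\quad\text{and}\quad
I_\vep:=\big\{t\in\bR\mid\eh+\vep\le|t|\le1-\vep\big\}.\]

\section{Analysis of the Spectra}

Section~\ref{sub:alg} relates $\hT^+$ to a self-adjoint operator.
Section~\ref{sub:real} determines the spectrum on $\Lambda\times X$, for any
probability space $X$. Section~\ref{sub:finite} bounds the spectral radius in the
irreducible representations of $G_n$, which gives the gap for the finite adeles in
Section~\ref{sub:fa}. The theorem is assembled in Section~\ref{sub:adelic}.

\subsection{An Algebraic Reduction}\label{sub:alg}

Consider any unitary representation of $\Gamma$. On $\cH^+$ the operator $\hJ$ is a
self-adjoint involution, and $\hP:=\frac13(\id+\hS+\hS^2)$ is the orthogonal
projection onto the $\hS$--invariant vectors. By \eqref{eq:rel},
\begin{equation}\label{eq:fact}
2\hJ\hT^+=\hS+\hS^2=3\hP-\id .
\end{equation}
Let $\hA$ be the restriction of $3\hP\hJ\hP$ to $\ran\hP\subseteq\cH^+$. It is
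self-adjoint, and $\|\hA\|\le3$.

\begin{lemma}\label{lem:ihara}
A complex number $t\neq\pm\eh$ belongs to $\spec(\hT^+)$ if and only if $t\ne0$ and
$2t+t^{-1}\in\spec(\hA)$.
\end{lemma}
{\bf Proof.}
Set $z:=2t\ne\pm1$. Then $\id+z\hJ$ has the inverse $(\id-z\hJ)/(1-z^2)$, and
\eqref{eq:fact} gives
\[z\id-2\hT^+=\hJ\,(\id+z\hJ)\,\big(\id-3(\id+z\hJ)^{-1}\hP\big).\]
The last factor is the identity on $\ker\hP$, so it is triangular with respect to
$\ker\hP\oplus\ran\hP$. It is therefore invertible if and only if its compression to
$\ran\hP$ is. That compression equals
\[\id-\frac{3\,\id-z\hA}{1-z^2}=\frac{(z^2+2)\id-z\hA}{z^2-1}.\]
It fails to be invertible exactly when $z\neq0$ and $z+2/z\in\spec(\hA)$.
\hfill$\Box$

\subsection{The Real Place}\label{sub:real}

\begin{prop}\label{prop:real}
For every measure preserving action of $\Gamma$ on a probability space $X$,
\[\spec\big(\hT^+_{\Lambda\times X}\big)=\{-\eh,\eh\}\cup C.\]
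\end{prop}
{\bf Proof.}
$\bullet$
We first show that $\hT=\hT_{\Lambda\times X}$ has spectral radius at most $1/\sqrt2$.
Write $L^2(\Lambda\times X)=\cH_>\oplus\cH_0\oplus\cH_<$, according to the sign of $xy$ for
$(x,y)\in\Lambda$.
\begin{itemize}
\item[--]
$L$ and $R$ map the set $\{xy>0\}$ into itself, with disjoint images. So $\cH_>$ is
$\hT$--invariant, and $\|\hT f\|=\|f\|/\sqrt2$ for $f\in\cH_>$.
\item[--]
$L$ fixes $\pm(1,0)$ and sends $\pm(0,1)$ to $\pm(1,1)$, while $R$ fixes $\pm(0,1)$ and
sends $\pm(1,0)$ to $\pm(1,1)$. So $\hT\cH_0\subseteq\cH_>\oplus\cH_0$, and the compression
of $\hT$ to $\cH_0$ is $\eh$ times a unitary.
\item[--]
By \eqref{eq:rel} and $L^\top=R$ we have $\hT^*=\hJ^{-1}\hT\hJ$. Since $\hJ$ exchanges
$\cH_>$ and $\cH_<$, the compression of $\hT$ to $\cH_<$ also has norm $1/\sqrt2$.
\end{itemize}
Thus $\hT$ is triangular, with diagonal blocks of norm at most $1/\sqrt2$. This proves
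the claim.

\noindent$\bullet$
Let $t\in\spec(\hT^+)\setminus\{\pm\eh\}$. As $|t|\le1/\sqrt2$, the number $1/(2t)$ also
differs from $\pm\eh$. The expression $2t+t^{-1}$ is invariant under $t\mapsto1/(2t)$, so
Lemma~\ref{lem:ihara} gives $1/(2t)\in\spec(\hT^+)$. Hence $|1/(2t)|\le1/\sqrt2$, and
$t\in C$.

\noindent$\bullet$
For the reverse inclusion it suffices to use even functions that depend only on the
point of $\Lambda$. Let $\chi_j$ be the indicator function of
$\{\pm w(1,1)\mid w\in W_j\}$, for $j\ge0$. These sets are disjoint, and
\[\|\chi_j\|^2=2^{j+1},\qquad \hT\chi_j=\eh\chi_{j+1}.\]
So $\sqrt2\,\hT$ shifts the orthonormal sequence $\hat\chi_j:=\chi_j/\|\chi_j\|$. For
$t\in C$ the unit vectors $f_m:=m^{-1/2}\sum_{j=0}^{m-1}(\sqrt2\,t)^{-j}\hat\chi_j$ satisfy
$\|\hT f_m-tf_m\|=m^{-1/2}$. Therefore $C\subseteq\spec(\hT^+)$.

\noindent$\bullet$
Let $e_1$ and $e_2$ be the indicator functions of $\{\pm(1,0)\}$ and $\{\pm(0,1)\}$. Then
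$\hT e_i=\eh(e_i+\chi_0)$, so $e_1-e_2$ is an eigenfunction with eigenvalue $\eh$.

\noindent$\bullet$
The series $\psi:=\sum_{j\ge0}(-\eh)^j\chi_j$ converges in norm, and $\psi+\hT\psi=\chi_0$.
We apply $\hP\hJ$ to this equation. Since $\hP\hJ\hT^+=\hP$ by \eqref{eq:fact}, we get
$\hP(\hJ\psi+\psi)=\hP\hJ\chi_0$. Moreover $\hS e_1=e_2$ and $\hS e_2=\hJ\chi_0$, so
$\hP\hJ\chi_0=\hP e_1=\hP e_2$. The non-zero function
\[f:=\psi+\hJ\psi-\eh(e_1+e_2)\]
thus satisfies $\hP f=0$ and $\hJ f=f$. Now \eqref{eq:fact} gives $\hT f=-\eh f$.
\hfill$\Box$

\subsection{The Finite Quotients ${\rm SL}(2,\bZ/n\bZ)$}\label{sub:finite}

A representation $\pi$ of $\Gamma$ has {\em level} $n$ if $n$ is the least integer such
that $\pi$ factors through $G_n$. In this subsection, $o(1)$ denotes quantities that
depend only on $n$ and tend to zero as $n\to\infty$.

\subsubsection{Dimensions}

\begin{lemma}\label{lem:dim}
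An irreducible representation $\pi$ of level $n$ has dimension at least
$n/\sigma_0(n)^3=n^{1-o(1)}$.
\end{lemma}
{\bf Proof.}
Write $\pi=\bigotimes_q\pi_q$, with irreducible representations $\pi_q$ of the factors
$G_q$ of $G_n$. There are at most $\log_2\sigma_0(n)$ factors, so it is enough to show
that $\dim\pi_q\ge q/8$. Let $q$ be a power of the prime $p$.

\noindent$\bullet$
The kernel $N$ of $G_q\to G_{q/p}$ is generated by conjugates of $L^{q/p}$. For $q=p$
this holds because $R^{-1}=J^{-1}LJ$. For $q>p$ the map $B\mapsto\id+\frac qpB$ is an
isomorphism from the additive group of traceless matrices over $\bZ/p\bZ$ onto $N$.
Under it, the conjugates of $L^{q/p}$ by $\id$, $J$ and $R$ correspond to the basis
$\mat{0&1\\0&0}$, $\mat{0&0\\-1&0}$, $\mat{-1&1\\-1&1}$.

\noindent$\bullet$
By minimality of $n$, the representation $\pi_q$ is non-trivial on $N$. So
$\pi_q(L)^{q/p}\ne\id$, and $\pi_q(L)$ has an eigenvalue $\zeta$ of order exactly $q$.
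For each unit $a$ modulo $q$, the matrix ${\rm diag}(a,a^{-1})$ conjugates $L$ into
$L^{a^2}$. Hence all $\zeta^{a^2}$ are eigenvalues of $\pi_q(L)$. There are at least $q/2$
units, and at most four of them have square $1$. This gives at least $q/8$ different
eigenvalues.
\hfill$\Box$

\subsubsection{Words Modulo $n$}

For $n\ge2$ we fix the length
\[k:=\lfloor2.1\log_2n\rfloor,\qquad\text{so that}\qquad\eh n^{2.1}<2^k\le n^{2.1}.\]
Let $|u|$ be the sum of the entries of a word $u$. We call $w\in W_k$ {\em tame} if, for
each $j=1,\ldots,k$, the product $u$ of its last $j$ letters satisfies
\[|u|\le n^{0.04}\,(3/2)^j.\]

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item The proportion of words in $W_k$ that are not tame is at most $2k\,n^{-0.04}$.
\item There are at most $2^kn^{o(1)}$ pairs $(w,w')$ of tame words with
$w\equiv w'\pmod n$.
\end{enumerate}
\end{lemma}
{\bf Proof.}
1. The entries of $\sum_{u\in W_j}u=\mat{2&1\\1&2}^j$ add up to $2\cdot3^j$. So $|u|$ has
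mean $2\,(3/2)^j$ on $W_j$. Apply Markov's inequality for each $j$ and add the results.

\smallskip\noindent
2. $\bullet$
There are at most $2^k$ pairs with $w=w'$. If $w\neq w'$, we split off their longest
common initial segment $v$. After exchanging $w$ and $w'$ if necessary,
\[w=vu,\quad w'=vu',\qquad u=Ru_1\in W_j,\quad u'=Lu_1'\in W_j\]
for some $j\in\{1,\ldots,k\}$. Given $j$, there are $2^{k-j}$ choices for $v$.

\noindent$\bullet$
We encode $(u,u')$ in the single matrix
\[M=\mat{a&b\\c&d}:=-u^\top Ju'=u_1^\top R\,u_1'\ \in W_{2j-1},\]
where we used $R^\top JL=LJL=-R$. As different words give different matrices, $M$
determines $u$ and $u'$. Since $u\equiv u'$, we have
\[M\equiv-u^\top Ju=\mat{0&-1\\1&0}\pmod n.\]
The entries of $M$ are non-negative. By tameness and $\log_2(9/8)<0.17$, they are at
most
\[|u|\,|u'|\le2^j\,n^{0.08}\,(9/8)^k\le 2^j\,n^{0.44}=:Y.\]

\noindent$\bullet$
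We count these matrices. As $b\equiv-1\pmod n$, there are at most $Y/n+1$ choices for
$b$. Because $n$ divides both $a$ and $d$, we have $bc\equiv-1\pmod{n^2}$. This leaves at
most $Y/n^2+1$ choices for $c$. Finally $ad=bc+1\in[1,n^6]$, so there are at most
$D:=\max_{m\le n^6}\sigma_0(m)=n^{o(1)}$ choices for $(a,d)$. Since $2^j\le n^{2.1}$,
\[\Big(\frac Yn+1\Big)\Big(\frac Y{n^2}+1\Big)
=2^j\big(2^jn^{-2.12}+n^{-0.56}+n^{-1.56}+2^{-j}\big)\le4\cdot2^j.\]
The total number of pairs is therefore at most
\[2^k+2\sum_{j=1}^k2^{k-j}\cdot4\cdot2^jD=2^k(1+8kD)=2^kn^{o(1)}.\tag*{$\Box$}\]

\subsubsection{The Spectral Radius}

\begin{prop}\label{prop:finite}
There is an $n_0$ such that $\hT_\pi:=\eh\big(\pi(L)+\pi(R)\big)$ has spectral radius
at most $0.99$ for all irreducible unitary representations $\pi$ of level $n\ge n_0$.
\end{prop}
{\bf Proof.}
For $g\in G_n$ let $\mu(g)$ be $2^{-k}$ times the number of tame words that reduce to
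$g$. Lemma~\ref{lem:count}.2 says that
\[\sum_g\mu(g)^2\le2^{-k}n^{o(1)}=n^{-2.1+o(1)}.\]
The operator norm is at most the Hilbert--Schmidt norm. So \eqref{eq:planch} and
Lemma~\ref{lem:dim} give
\[\Big\|\sum_g\mu(g)\pi(g)\Big\|^2\le\frac{n^3}{\dim\pi}\,n^{-2.1+o(1)}\le n^{-0.1+o(1)}.\]
The operator on the left is the contribution of the tame words to
$\hT_\pi^k=2^{-k}\sum_{w\in W_k}\pi(w)$. The other words are controlled by
Lemma~\ref{lem:count}.1, so that
\[\|\hT_\pi^k\|\le n^{-0.05+o(1)}+2k\,n^{-0.04}=n^{-0.04+o(1)}.\]
The spectral radius is at most $\|\hT_\pi^k\|^{1/k}\le2^{-0.04/2.1+o(1)}$, and
$2^{-0.04/2.1}<0.987$.
\hfill$\Box$

\begin{remark}[Choice of exponents]
For words of size $\theta^k$ the argument needs both $2^k>n^2$ and
$\theta^{4k}/n^3<2^k$. These conditions are compatible when
$\delta:=\log2/(2\log\theta)$ exceeds $4/5$, which is also the threshold for the limit set
dimension in \cite{CM}. The largest words grow with the golden ratio, giving only
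$\delta\approx0.72$. The mean growth rate $\theta=3/2$ gives $\delta\approx0.85$. This is
why we discard the words that are not tame.
\hfill$\Diamond$
\end{remark}

\subsection{The Gap for the Finite Adeles}\label{sub:fa}

\begin{prop}\label{prop:gap}
For some $\vep>0$, \ $\spec(\hT_\bP^+)\subseteq\{-\eh,\eh,1\}\cup C\cup I_\vep$.
\end{prop}
{\bf Proof.}
$\bullet$
The functions on $\widehat\bZ^2$ that factor through $(\bZ/m!\,\bZ)^2$ form an increasing
sequence of finite-dimensional invariant subspaces, with dense union in
$L^2(\widehat\bZ^2)$. So $L^2(\widehat\bZ^2)^+$ is an orthogonal sum of irreducible
representations $\pi$, each of which consists of functions on some $(\bZ/n\bZ)^2$.
Accordingly $\hA=\bigoplus_\pi\hA_\pi$. As $\hA$ is self-adjoint, its spectrum is the
closure of the set of eigenvalues of the $\hA_\pi$.

\noindent$\bullet$
No $\hT_\pi$ has the eigenvalue $-1$. Indeed, $\hT f=-f$ forces $\hL f=\hR f=-f$, by
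strict convexity of the norm. Then $|f|$ is constant on the $\Gamma$--orbits in
$(\bZ/n\bZ)^2$. By Euclid's algorithm every orbit contains a point $(x,0)$. That point
is fixed by $L$, so $f$ vanishes there. Hence $f=0$. By Lemma~\ref{lem:ihara}, no
$\hA_\pi$ has the eigenvalue $-3$.

\noindent$\bullet$
The function $t\mapsto2t+t^{-1}$ increases from $\sqrt8$ to $3$ on $[1/\sqrt2,1]$. Suppose
that $\hA_\pi$ has an eigenvalue $\alpha$ with $|\alpha|>2\cdot0.99+0.99^{-1}$. By
Lemma~\ref{lem:ihara}, $\hT_\pi$ then has an eigenvalue of modulus greater than $0.99$.
So $\pi$ has level less than $n_0$, by Proposition~\ref{prop:finite}. Up to equivalence
there are only finitely many such $\pi$, and hence only finitely many such $\alpha$.
None of them equals $-3$. Therefore, for some $r\in[0.99,1)$,
\[\spec(\hA)\subseteq\big[-2r-r^{-1},\,2r+r^{-1}\big]\cup\{3\}.\]

\noindent$\bullet$
The preimage of this set under $t\mapsto2t+t^{-1}$ is
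\[C\cup\big\{t\in\bR\mid 1/(2r)\le|t|\le r\big\}\cup\{\eh,1\}.\]
Lemma~\ref{lem:ihara} now gives the assertion, with $\vep:=(1-r)/(2r)$.
\hfill$\Box$

\subsection{The Adelic Operator}\label{sub:adelic}

We can now prove the theorem of Section 2.6 in \cite{Kn2}. The gap is stated in the
two-sided form obtained there.

\begin{theorem}[Knauf]\label{thm:main}
$\spec\big(\hT_{\bP_\infty}^\pm\big)=\spec\big(\hT_\bP^\pm\big)\cup
\spec\big(\hT_{\Lambda\times\widehat\bZ^2}^\pm\big)$, and
\[\spec\big(\hT_{\Lambda\times\widehat\bZ^2}^+\big)
=\bigcup_{n\in\bN}\spec\big(\hT_{\Lambda\times\Lambda(n)}^+\big)=\{-\eh,\eh\}\cup C.\]
The operator $\hT_{\bP_\infty}^+$ has a spectral gap: $1$ is an eigenvalue, and for some
$\vep>0$
\[\spec\big(\hT_{\bP_\infty}^+\big)\subseteq\{-\eh,\eh,1\}\cup C\cup I_\vep.\]
\end{theorem}
{\bf Proof.}
$\bullet$
$\bZ^2$ is the disjoint union of $\{0\}$ and the sets $m\Lambda$, $m\in\bN$. Multiplication
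by $m$ is a $\Gamma$--equivariant bijection $\Lambda\to m\Lambda$. So $\hT_{\bP_\infty}^\pm$ is
unitarily equivalent to the orthogonal sum of $\hT_\bP^\pm$ and countably many copies of
$\hT_{\Lambda\times\widehat\bZ^2}^\pm$. A sum of copies of one operator has the same spectrum
as that operator, and the first identity follows.

\noindent$\bullet$
The next two identities are Proposition~\ref{prop:real}, for $X=\widehat\bZ^2$ and for
$X=\Lambda(n)$.

\noindent$\bullet$
The indicator function of $\{0\}\times\widehat\bZ^2$ is an eigenfunction with eigenvalue $1$.
The last inclusion follows from the above identities and Proposition~\ref{prop:gap}.
\hfill$\Box$

\addcontentsline{toc}{section}{Literature}
\end{document}
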